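\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Conjugate and non-conjugate geodesic flows on spheres of revolution with identical marked length spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For spheres of revolution with one equator, equality of marked length spectra is known to make the geodesic flows conjugate away from the equator (Abbondandolo and Mazzucchelli, SIGMA 22: 116, 2026). Abbondandolo and Mazzucchelli extended the conjugacy over the equator under an assumption on the curvature, and left open whether, without it, some isospectral pair admits no continuous conjugacy. We prove that there is no such pair: the marked length spectrum always determines the flow up to continuous conjugacy. This is optimal, since no modulus of continuity can be guaranteed. For spheres with finitely many equators, degenerate or not, we attach a quiver to each critical level and obtain a necessary and sufficient condition for an equivariant conjugacy. It follows that the spectrum determines the flow for spheres with at most two equators, and for spheres with at most five equators that are all non-degenerate. We show by examples that both bounds are sharp.
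\end{abstract}

\section{Introduction}

Deciding how much of a flow can be recovered from its periodic orbits is a basic problem in dynamics and in inverse geometry. On a closed surface of negative curvature, the lengths of the closed geodesics, marked by free homotopy classes, determine the metric, as was shown by Otal \cite{Otal} and Croke \cite{Croke}. Nothing of this kind holds on the two-sphere, which carries infinite-dimensional families of Zoll metrics \cite{Besse}. However, Zoll metrics with the same geodesic length have conjugate geodesic flows \cite[Appendix B]{ABHS}, so one may still hope to recover the flow.

In this paper, we consider smooth rotationally symmetric metrics on $S^2$, which we call \emph{spheres of revolution}. An \emph{equator} is a parallel that is a geodesic. A \emph{conjugacy} is a homeomorphism $h$ between unit tangent bundles such that $h\circ\phi^t=\tilde\phi^t\circ h$ for all $t$, where $\phi^t$ and $\tilde\phi^t$ are the geodesic flows. The word \emph{isospectral} always refers to the marked length spectrum (Definition~\ref{def-iso}).

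In \cite{AM}, Abbondandolo and Mazzucchelli introduced the marked length spectrum of a sphere with one equator. Their Theorem A states that two isospectral spheres have smoothly conjugate flows on the complements of the two equatorial orbits. The conjugacy can be extended smoothly over these orbits if the curvature at the equator is positive. It can be extended continuously if the curvature does not vanish there to infinite order, or if both metrics have non-negative curvature near the equator. Their proof of continuity uses a stability property of the equator, and they show that this property can fail in the remaining case. They suggest that there could then be isospectral metrics whose flows admit no continuous conjugacy, and leave the question open.

Theorem~\ref{thm-one} of the current paper settles this question: \emph{isospectral spheres with one equator always have conjugate geodesic flows.} The suspected obstruction does appear in a weaker form. An example in \cite{AM} shows that an equivariant conjugacy need not extend smoothly. We prove in Theorem~\ref{thm-modulus} that for every modulus of continuity there is an isospectral pair for which no conjugacy, equivariant or not, has that modulus.

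We then allow any finite number of equators. The flow now has separatrices, and Theorem~\ref{thm-main} says exactly when a conjugacy can be carried across them. The spectrum suffices if the equators have distinct lengths, and also if there are at most two equators, or at most five equators that are all non-degenerate. It does not suffice for three equators or for seven non-degenerate ones. The closest earlier work on this part is the theory of Bolsinov and Fomenko \cite{BF}. It classifies systems with one degree of freedom up to conjugacy near non-degenerate singular levels, and non-degenerate integrable systems with two degrees of freedom up to orbital equivalence. We share with it the use of passage times near saddles. Our equators may be degenerate to any order, and we construct time-preserving conjugacies of the full flows.

Here is the plan of the paper. Section~\ref{sect-prelim} contains the definitions and the classical facts that we need. In Section~\ref{sect-one}, we construct conjugacies away from separatrices and answer the question of \cite{AM}. In Section~\ref{sect-sharp}, we show that the regularity in this answer cannot be improved. In Section~\ref{sect-quiver}, we introduce the separatrix quiver and prove the general criterion. In Section~\ref{sect-ex}, we apply it to two classes of spheres.

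\section{Marked length spectra of spheres of revolution}\label{sect-prelim}

We begin by describing the geodesic flow and extending the definition of the marked length spectrum to spheres with several equators.

A sphere of revolution has the metric $g=d\sigma^2+r(\sigma)^2d\theta^2$, where $\sigma\in[\sigma_-,\sigma_+]$ and $\theta\in\R/2\pi\Z$. The \emph{profile} $r$ is positive in the interior of the interval and vanishes at its ends, in such a way that $g$ is $C^\infty$ at the poles. We identify equators with critical points $z$ of $r$. We call $r(z)$ the \emph{height} of the equator, and say that the equator is \emph{non-degenerate} if $r''(z)\neq0$. Unless stated otherwise, the number of equators is finite.

The rotations $R_\alpha\colon\theta\mapsto\theta+\alpha$ and the reflection $\iota\colon\theta\mapsto-\theta$ act on the unit tangent bundle and commute with $\phi^t$. A map is \emph{equivariant} if it commutes with all $R_\alpha$. The Clairaut integral $C(\xi)=g(\xi,\partial_\theta)$ is constant along orbits and satisfies $C\circ\iota=-C$. On the set $\{C>0\}$, we use the coordinates $(\sigma,u,\theta)$, where $u=\dot\sigma$. Then $C=r\sqrt{1-u^2}$ and
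\begin{equation}\label{eq-flow}
\dot\sigma=u,\qquad \dot u=\frac{C^2r'}{r^3},\qquad \dot\theta=\frac{C}{r^2}=\frac{1-u^2}{C}.
\end{equation}
The first two equations define the \emph{reduced flow} $\psi^t$ on $W=(\sigma_-,\sigma_+)\times(-1,1)$. Its equilibria are the points $(z,0)$ with $z$ an equator, and these are also the critical points of $C$ on $W$. Along an orbit with $C=c>0$, the last equation gives
\begin{equation}\label{eq-key}
\theta(t)=\theta(0)+\frac tc-\frac1c\int_0^tu(s)^2\,ds.
\end{equation}

\begin{definition}
A \emph{band of level} $c>0$ is a connected component $J$ of $\{r\geq c\}$. It is \emph{singular} if it contains an equator of height $c$, and \emph{regular} otherwise. A band consisting of one point is a \emph{peak}. The \emph{leaf} over $J$ is the set
$$\{(\sigma,u)\in W\mid \sigma\in J,\ u^2=1-c^2/r(\sigma)^2\}.$$
\end{definition}

The leaves are the connected components of the level sets of $C$ in $W$. The leaf over a regular band is a periodic orbit of $\psi^t$, and the leaf over a peak is an equilibrium.

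There are finitely many singular bands. Let $v$ be one of them, with level $c_v$ and interval $J_v$. For $0<c\leq c_v$, let $J_v(c)$ be the band of level $c$ that contains $J_v$. If $J_v(c)$ is singular for some $c<c_v$, we let $c_v^-$ be the largest such $c$ and call $J_v(c_v^-)$ the \emph{parent} of $v$. Otherwise, we put $c_v^-=0$ and call $v$ the \emph{root}. The root is unique, because $\{r\geq c\}$ is connected up to the least height of an equator. Thus the singular bands form a rooted tree, the \emph{band tree}. The \emph{edge of $v$} is the family of regular bands $J_v(c)$, $c_v^-<c<c_v$.

Each regular band $J$ belongs to exactly one edge. Indeed, let $c$ be its level and let $c^*>c$ be the least height of an equator in $J$. Since $r$ has no critical point in $J$ below height $c^*$, the set $J\cap\{r\geq c'\}$ is an interval for $c\leq c'\leq c^*$. It is a regular band for $c'<c^*$ and a singular band for $c'=c^*$.

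If $v$ is not a peak, let $z_0<\dots<z_n$ be the points of $J_v=[z_0,z_n]$ at which $r=c_v$. The points $z_1,\dots,z_{n-1}$ are equators, while $z_0$ and $z_n$ may or may not be. The intervals $E_j=(z_{j-1},z_j)$ are the \emph{cells} of $v$, and each has an equator at one or both of its ends. The cells correspond bijectively to the children of $v$: as $c$ decreases to $c_v$, the bands in the edge of a child increase to its cell.

Let $T_v(c)\subset\{C=c\}$ be the invariant torus over the regular band $J_v(c)$. We denote by $\tau_v(c)$ the period of the reduced orbit and by $\Theta_v(c)$ the increment of $\theta$ over this period. The \emph{action} is
\begin{equation}\label{eq-action}
I_v(c)=\int_0^{\tau_v(c)}u^2\,dt=2\int_{J_v(c)}\sqrt{1-c^2/r^2}\,d\sigma .
\end{equation}
The geodesics in $T_v(c)$ are closed exactly when $\Theta_v(c)=2\pi p/q$ for some coprime positive integers $p,q$. They then wind $p$ times around the axis, oscillate $q$ times in $\sigma$, and have length $q\tau_v(c)$. We collect these lengths in the sets
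$$\mathcal L_v(p,q)=\{q\tau_v(c)\mid c_v^-<c<c_v,\ \Theta_v(c)=2\pi p/q\}.$$

Objects associated with a second metric $\tilde g$ will carry a tilde.

\begin{definition}\label{def-iso}
A \emph{spectral isomorphism} from $g$ to $\tilde g$ is an isomorphism $v\mapsto\tilde v$ of their rooted band trees such that $c_v=c_{\tilde v}$ and $\mathcal L_v(p,q)=\mathcal L_{\tilde v}(p,q)$ for all $v,p,q$. If one exists, the metrics are \emph{isospectral}.
\end{definition}

If there is only one equator, the tree consists of a single peak $v$, and $2\pi c_v$ is the length of the equator. Definition~\ref{def-iso} is then the definition of \cite{AM}.

To include the meridians, on which $C=0$, we use a Birkhoff annulus, as in \cite{AM}. Let $o$ be the root, let $U=\{|C|<c_o\}$, and fix an equator of maximal height. Let $\Sigma$ be the set of vectors in $U$ that are based on this equator and have $\dot\sigma>0$. It has coordinates $(c,\theta)$, where $c=C\in(-c_o,c_o)$. The annulus $\Sigma$ is closed in $U$, is transverse to the flow, and is met by every orbit in $U$ in both time directions. Hence its return time and return map are smooth. For $c\neq0$, they are
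\begin{equation}\label{eq-return}
\tau_o(|c|)\qquad\text{and}\qquad(c,\theta)\mapsto\big(c,\ \theta+\operatorname{sgn}(c)\,\Theta_o(|c|)\big).
\end{equation}

The next lemma is classical. Its second part is a variant of the period bound of Yorke \cite{Yorke}.

\begin{lemma}\label{lem-periods}
On each edge, the functions $\tau$, $\Theta$ and $I$ are smooth and have the following properties.
\begin{enumerate}
\item $I'=-\Theta$ and $\tau=I+c\,\Theta$. Consequently, $\tau'=c\,\Theta'$.
\item $\tau(c)\geq2\pi/\sqrt K$, where $K$ is the maximum of $|r''|/r+3r'^2/r^2$ on the band.
\item At each end of the edge, either $\Theta\to\infty$ or $(\Theta,\tau)$ has a finite limit. The first alternative holds if the end is a singular band other than a peak. At the end $c=0$, the limit of $\Theta$ lies in $2\pi\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\tau$ and $\Theta$ are smooth by smooth dependence on initial conditions, and $\tau=I+c\,\Theta$ is \eqref{eq-key} for $t=\tau$. Integrating $\Theta(c)=2\int c\,r^{-2}(1-c^2/r^2)^{-1/2}d\sigma$ with respect to $c$ and changing the order of integration gives $I'=-\Theta$.

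By \eqref{eq-flow} and the inequality $c\leq r$, we have $|\ddot u|\leq K|u|$. Since $u=\dot\sigma$ has mean zero, Wirtinger's inequality gives
$$\Big(\frac{2\pi}\tau\Big)^2\int_0^\tau u^2\,dt\leq\int_0^\tau\dot u^2\,dt=-\int_0^\tau u\ddot u\,dt\leq K\int_0^\tau u^2\,dt .$$

Near a singular band other than a peak, the reduced orbits have diameter bounded from below and pass arbitrarily close to an equilibrium, so $\tau\to\infty$. At a degenerate peak, $K\to0$, and again $\tau\to\infty$. In both cases $\Theta=(\tau-I)/c\to\infty$, because $I$ is bounded. At a non-degenerate peak, $\tau$ tends to the period of the linearized reduced flow and $I\to0$. The behavior at $c=0$ follows from \eqref{eq-return}, since the return map fixes the points with $c=0$.
\end{proof}

\section{Conjugacy for spheres with one equator}\label{sect-one}

In this section, we construct conjugacies over edges, meridians and peaks. The first step is to recover the action from the spectrum. For one equator this was done in \cite{AM}, where it rests on the fact that a function is determined by the set of tangent lines to its graph (see Appendix A there). We follow the same idea and give a proof that applies to every edge.

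\begin{proposition}[Spectrum and action]\label{prop-action}
A level-preserving isomorphism of band trees is spectral if and only if $I_v=I_{\tilde v}$ for all $v$. In this case, also $\tau_v=\tau_{\tilde v}$ and $\Theta_v=\Theta_{\tilde v}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-periods}, the function $I_v$ determines $\Theta_v$ and $\tau_v$, and hence $\mathcal L_v$. Conversely, assume that $\mathcal L_v=\mathcal L_{\tilde v}$. We drop the subscripts and consider the plane curves $\gamma=(\Theta,\tau)$ and $\tilde\gamma=(\tilde\Theta,\tilde\tau)$. Their images contain the same points with first coordinate in $2\pi\Q$.

Such points are dense in each image. If $\Theta$ is constant, then by Lemma~\ref{lem-periods} the lower end of the edge is $c=0$, and $\Theta\in2\pi\Z$. Otherwise, given $c$, take the maximal interval containing $c$, possibly a point, on which $\Theta$ is constant. The curve $\gamma$ is constant on it, because $\tau'=c\,\Theta'$. This interval has an endpoint inside the edge, and $\Theta$ takes values in $2\pi\Q$ arbitrarily close to that endpoint. Therefore, the images of $\gamma$ and $\tilde\gamma$ have the same closure.

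Let $A$ be any open interval on which $\Theta'\neq0$. By Lemma~\ref{lem-periods}, $\tilde\Theta$ has a finite or infinite limit at each end of the edge. By Sard's theorem, $\Theta(A)$ contains a regular value of $\tilde\Theta$ different from these two limits. For a small open interval $N\subset\Theta(A)$ around this value, $\tilde\Theta^{-1}(N)$ is relatively compact in the edge and consists of finitely many intervals, each mapped diffeomorphically onto $N$. Let $c_1,\dots,c_m$ be the inverse branches, and let $c_0\colon N\to A$ be the inverse of $\Theta$.

For each $\vartheta\in N$, the point $\gamma(c_0(\vartheta))$ lies in the closure of the image of $\tilde\gamma$, and hence in the image itself. Thus $N$ is covered by the finitely many closed sets
$$\{\vartheta\in N\mid\tau(c_0(\vartheta))=\tilde\tau(c_i(\vartheta))\},\qquad i=1,\dots,m,$$
and one of them contains an interval. We differentiate on that interval, using $\tau'=c\,\Theta'$ and $\tilde\tau'=c\,\tilde\Theta'$, and obtain $c_0=c_i$. Hence $I(c_0)=\tau(c_0)-c_0\vartheta=\tilde I(c_0)$ there.

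Since $A$ was arbitrary, $I=\tilde I$ wherever $I''\neq0$. By symmetry, the same holds wherever $\tilde I''\neq0$. It follows that $(I-\tilde I)''=0$ on the whole edge. If $I$ or $\tilde I$ is not affine, then $I-\tilde I$ vanishes on an open set, and so everywhere. If both are affine, then $\gamma$ and $\tilde\gamma$ are the same constant, and again $I=\tilde I$.
\end{proof}

For the rest of this section, we fix a spectral isomorphism. The group $\R^2$ acts transitively on $T_v(c)$ by $(t,\alpha)\mapsto R_\alpha\phi^t$, with stabilizer generated by $(\tau_v(c),-\Theta_v(c))$ and $(0,2\pi)$. By Proposition~\ref{prop-action}, the action on $T_{\tilde v}(c)$ has the same stabilizer. Hence, for any continuous curves $\xi(c)\in T_v(c)$ and $\tilde\xi(c)\in T_{\tilde v}(c)$ defined on a subinterval of the edge, the formula
\begin{equation}\label{eq-edge}
h\big(R_\alpha\phi^t\xi(c)\big)=R_\alpha\tilde\phi^t\tilde\xi(c)
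\end{equation}
defines an equivariant homeomorphism between the corresponding unions of tori, and it intertwines the flows. We call it an \emph{edge map}.

\begin{lemma}\label{lem-glue}
Suppose that edge maps are given near the two ends of an edge. Then there is an edge map over the whole edge that agrees with them sufficiently close to the ends.
\end{lemma}

\begin{proof}
Choose a continuous curve $\xi(c)$ over the whole edge. Near the ends, let $\tilde\xi(c)$ be its image under the given maps. The union of the tori $T_{\tilde v}(c)$ is the product of an interval and a torus, so these two pieces can be joined to a continuous curve $\tilde\xi(c)\in T_{\tilde v}(c)$. Now use \eqref{eq-edge}.
\end{proof}

\begin{lemma}\label{lem-meridian}
The formula $h_0(\phi^t(c,\theta))=\tilde\phi^t(c,\theta)$, written in the coordinates on $\Sigma$ and $\tilde\Sigma$, defines an equivariant diffeomorphism $h_0\colon U\to\tilde U$. It intertwines the flows, preserves $C$, and commutes with $\iota$.
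\end{lemma}

\begin{proof}
By \eqref{eq-return} and Proposition~\ref{prop-action}, the two annuli have the same return time and return map for $c\neq0$, and by continuity also for $c=0$. Hence $h_0$ is a well defined diffeomorphism that intertwines the flows. The other properties hold on $\Sigma$, and therefore on $U$.
\end{proof}

The next proposition needs no assumption on the curvature.

\begin{proposition}[Extension over a peak]\label{prop-peak}
Let $v$ be a peak. Let $h$ be the edge map \eqref{eq-edge}, where $\xi(c)$ and $\tilde\xi(c)$ are based at longitude $0$. Then, with distance measured in $\R/2\pi\Z$,
\begin{equation}\label{eq-peak}
\big|\theta(h\eta)-\theta(\eta)\big|\leq\frac{I_v(c)}c\qquad\text{for all }\eta\in T_v(c).
\end{equation}
Consequently, $h$ extends continuously to the equatorial orbit over $v$, and maps it onto the equatorial orbit over $\tilde v$, preserving the longitude.
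\end{proposition}

\begin{proof}
Write $\eta=R_\alpha\phi^t\xi(c)$ with $0\leq t\leq\tau_v(c)$. Applying \eqref{eq-key} to both metrics, we get
$$\theta(h\eta)-\theta(\eta)=\frac1c\left(\int_0^tu^2\,ds-\int_0^t\tilde u^2\,ds\right).$$
The periods and the actions of the two metrics are equal, so both integrals lie in $[0,I_v(c)]$. This proves \eqref{eq-peak}. As $c\to c_v$, the leaves over $J_v(c)$ and $J_{\tilde v}(c)$ shrink to the two equilibria, and $I_v(c)\leq2|J_v(c)|\to0$. The second statement follows.
\end{proof}

\begin{theorem}[Spheres with one equator]\label{thm-one}
Any two smooth isospectral spheres of revolution with one equator have conjugate geodesic flows. The conjugacy can be chosen to be equivariant and to be a diffeomorphism outside the two equatorial orbits.
\end{theorem}

\begin{proof}
The root is a peak, so $U$ is the complement of the two equatorial orbits. On $\{0<C<c_o\}$, the map $h_0$ of Lemma~\ref{lem-meridian} is the edge map determined by the curves $(c,0)\in\Sigma$ and $(c,0)\in\tilde\Sigma$. By Proposition~\ref{prop-peak}, it extends continuously over the orbit $\{C=c_o\}$. Since it commutes with $\iota$, it also extends over $\{C=-c_o\}$. The extension is a continuous bijection between compact manifolds, hence a homeomorphism. By continuity, it is equivariant and intertwines the flows.
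\end{proof}

\begin{remark}
The failure of stability found in \cite{AM} does not affect this argument. By \eqref{eq-key}, a geodesic near the equator drifts in longitude, relative to the equatorial geodesic, by about $t(1/c-1/c_v)$. We do not need this quantity to be small over a period. It depends only on $t$, $c$ and $c_v$, so it cancels when the two metrics are compared with each other.
\end{remark}

\section{Isospectral spheres with no conjugacy, or with no H\"older conjugacy}\label{sect-sharp}

In this section, we first construct a continuous family of isospectral spheres with three equators and pairwise non-conjugate flows. These spheres are limits of spheres with one equator, and we use this to show that Theorem~\ref{thm-one} is optimal.

Fix an even profile $r_*$ on $[-2,2]$ such that $r_*'<0$ on $(0,2]$ and all derivatives of $r_*$ vanish at $0$. Let $X$ be the set of smooth even functions $r$ on $[-2,2]$ such that
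$$r=r_*\text{ on }[1,2],\qquad r'\leq0\text{ on }[0,1],\qquad r^{(j)}(0)=0\text{ for all }j\geq1 .$$
Its elements are profiles, possibly with infinitely many equators. The set $X$ is convex and closed in $C^\infty([-2,2])$, and so it is a Baire space.

We deform these profiles by a shear of the kind used for Zoll metrics \cite[Chapter 4]{Besse} and in \cite[Corollary D]{AM}. Fix an even function $\zeta$ on $[-2,2]$ that equals $|s|$ on $[-1,1]$, is smooth with $|\zeta'|\leq1$ away from $0$, and is constant near $\pm2$. For $r\in X$ and $0\leq\lambda<1$, define $r_\lambda$ by
\begin{equation}\label{eq-shear}
r_\lambda\big(s+\lambda\zeta(s)\big)=r(s).
\end{equation}
The change of variable is a diffeomorphism away from $0$, is linear on each side of $0$, and is a translation near the poles. Since all derivatives of $r$ vanish at $0$, the function $r_\lambda$ is a smooth profile, and it depends continuously on $r\in X$.

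The equators and bands of $r_\lambda$ correspond to those of $r$. In \eqref{eq-action}, we have $d\sigma=(1+\lambda\zeta'(s))\,ds$ with $\zeta'$ odd, so the actions do not depend on $\lambda$. By Proposition~\ref{prop-action}, \emph{if $r$ has finitely many equators, then all $r_\lambda$ are isospectral.} On the other hand, a periodic reduced orbit whose band lies in $|s|\leq1$ spends exactly the fraction $(1+\lambda)/2$ of its period in $\{\sigma>0\}$.

The next proof uses time averages near a heteroclinic cycle as an invariant, an idea that appears in Takens \cite{Takens}.

\begin{proposition}[Spheres with three equators]\label{prop-three}
Assume that $r\in X$ has exactly one critical point $y$ in $(0,1)$, and let $\lambda\neq\mu$ lie in $[0,1)$. Then there is no continuous surjection that intertwines the geodesic flows of $r_\lambda$ and $r_\mu$. In particular, these isospectral spheres have non-conjugate flows.
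\end{proposition}

\begin{proof}
Put $c_*=r(y)$. For each of the two flows, the non-recurrent vectors lie in $\{|C|=c_*\}$. The orbit of each of them joins two distinct closed orbits, which lie over the equators $s=y$ and $s=-y$.

Let $\xi$ be a non-recurrent vector for $r_\lambda$, with $\alpha$-limit set $P$ and $\omega$-limit set $Q$. Let $V$ be a closed neighborhood of $P$ disjoint from $Q$, and let $\xi_i\to\xi$ be vectors over regular bands. We claim that
\begin{equation}\label{eq-average}
\lim_{i\to\infty}\ \limsup_{T\to\infty}\frac1T\big|\{t\in[0,T]\mid\phi^t\xi_i\in V\}\big|=\frac{1\pm\lambda}2,
\end{equation}
where the sign is that of $\sigma$ on $P$. Indeed, $V$ contains a small rotation-invariant neighborhood of $P$ and misses a small rotation-invariant neighborhood of $Q$. During one period of the reduced flow, the orbit of $\xi_i$ spends a bounded time outside these two neighborhoods, whereas the period tends to infinity. It spends the fraction $(1+\lambda)/2$ of the period in $\{\sigma>0\}$, and \eqref{eq-average} follows.

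Suppose that $H$ is a continuous surjection intertwining the flow of $r_\lambda$ with that of $r_\mu$. Choose a non-recurrent vector $\tilde\xi$ for $r_\mu$. Since $\Theta\to\infty$ at $c_*$, there are vectors $\tilde\xi_i\to\tilde\xi$ whose orbits are dense in invariant tori. Choose $\xi_i\in H^{-1}(\tilde\xi_i)$ and pass to a subsequence converging to some $\xi$. Then $H(\xi)=\tilde\xi$, so $\xi$ is not recurrent, and $H$ maps its limit sets $P,Q$ onto the limit sets $\tilde P,\tilde Q$ of $\tilde\xi$. The orbit of $\xi_i$ is neither closed nor asymptotic to a closed orbit, so it lies over a regular band.

Let $\tilde V$ be a closed neighborhood of $\tilde P$ disjoint from $\tilde Q$, and let $V=H^{-1}(\tilde V)$. The left side of \eqref{eq-average} is the same for $(\xi_i,V)$ and for $(\tilde\xi_i,\tilde V)$. Hence $\lambda=\pm\mu$, a contradiction.
\end{proof}

To compare different metrics, we identify their unit tangent bundles with the bundle of oriented tangent directions of $S^2$, on which we fix a Riemannian distance $d$.

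\begin{theorem}[No modulus of continuity]\label{thm-modulus}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, with $\omega(0)=0$. There are two smooth isospectral spheres of revolution with one equator such that no conjugacy $h$ between their flows, in either direction, satisfies
\begin{equation}\label{eq-modulus}
d(h\xi,h\eta)\leq N\,\omega\big(d(\xi,\eta)\big)\qquad\text{for all }\xi,\eta
\end{equation}
with a constant $N$. In particular, there is such a pair with no H\"older conjugacy.
\end{theorem}

\begin{proof}
Let $X_+$ consist of those $r\in X$ for which $r'<0$ on $(0,1]$. It is a $G_\delta$ set. It is dense, because $(1-\eps)r+\eps r_*\in X_+$ for $r\in X$ and $0<\eps\leq1$.

Let $Y$ consist of those $r\in X$ that have exactly one critical point in $(0,1)$. This set is dense as well. To see this, fix a smooth function $\kappa\geq0$ that equals $1$ outside $[\frac12,\frac32]$ and vanishes only at $1$. Given $r\in X_+$ and a small $\delta>0$, take the element of $X$ whose derivative on $[0,1]$ is $r'(s)\kappa(s/\delta)$. It belongs to $Y$. It tends to $r$ in $C^\infty$ as $\delta\to0$, since on $[0,2\delta]$ every derivative of $r$ is $O(\delta^j)$ for all $j$.

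For a positive integer $N$, let $Z_N$ be the set of $r\in X$ for which some surjection satisfying \eqref{eq-modulus} intertwines the flows of $r$ and $r_{1/2}$, in one direction or the other. The flows depend continuously on $r$, and a uniform limit of continuous surjections of a compact space is surjective. Hence $Z_N$ is closed, by the Arzel\`a--Ascoli theorem. By Proposition~\ref{prop-three}, $Z_N$ is disjoint from $Y$, so it is nowhere dense.

By Baire's theorem, some $r\in X_+$ lies in none of the sets $Z_N$. The profiles $r$ and $r_{1/2}$ form the required pair. For the last statement, take $\omega(t)=1/\log(e+1/t)$.
\end{proof}

\section{Separatrix quiver}\label{sect-quiver}

In Section~\ref{sect-sharp}, the flows were distinguished by the way nearby orbits divide their time between two equators of equal height. We now show that such times, together with the order of the cells, are the only obstructions to a conjugacy.

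\begin{definition}[Quiver and word]
Let $v$ be a singular band other than a peak, and let $\Lambda_v$ be its leaf. The \emph{separatrix quiver} of $v$ is the directed graph whose \emph{nodes} are the equilibria in $\Lambda_v$ and whose \emph{arrows} are the other reduced orbits in $\Lambda_v$, directed by the flow. The \emph{word} of $v$ lists, in order of increasing $\sigma$, the cells of $v$ and the equators of height $c_v$ in $J_v$. Each cell is labeled by the corresponding child of $v$, and each equator by the symbol $\bullet$.
\end{definition}

A cell with equators at both ends carries two arrows, one in $\{u>0\}$ and one in $\{u<0\}$. Any other cell carries a single arrow, which is a loop.

The edges \emph{adjacent} to $v$ are the edge of $v$ and the edges of its children. As $c\to c_v$, the reduced orbits of an adjacent edge follow a closed path in the quiver. For the edge of a child, the path consists of the arrows over its cell. For the edge of $v$, the path runs through every arrow once, from left to right in $\{u>0\}$ and back in $\{u<0\}$. These orbits, together with $\Lambda_v$, fill a neighborhood of $\Lambda_v$.

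\begin{definition}[Passage times]
A \emph{marking} of $v$ assigns to each arrow $a$ a continuous curve $x_a(c)\in W$, defined for $c$ near $c_v$, such that $x_a(c_v)\in a$ and $C(x_a(c))=c$. Suppose that $b$ follows $a$ in the closed path of an adjacent edge, where $b=a$ is allowed. For $c$ in this edge and close to $c_v$, the corresponding \emph{passage time} is the least $T(c)>0$ such that $\psi^{T(c)}x_a(c)=x_b(c)$.
\end{definition}

Markings exist because $dC\neq0$ on the arrows. We abbreviate $x_a(c_v)$ to $x_a$. The passage times along the path of an edge add up to its period.

\begin{lemma}\label{lem-passage}
Let $a$, $b$ and $T(c)$ be as above, and let $(z,0)$ be the node at which $a$ ends. Then $T(c)\to\infty$ as $c\to c_v$. Given $\eps>0$, for each sufficiently large $M$ and all $c$ sufficiently close to $c_v$, the arc
$$\{\psi^tx_a(c)\mid M\leq t\leq T(c)-M\}$$
lies within distance $\eps$ of $(z,0)$, and the integral of $u^2\,dt$ over it is less than $\eps$.
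\end{lemma}

\begin{proof}
The point $x_a$ is not an equilibrium and does not reach $x_b$ in finite positive time, so $T(c)\to\infty$. For large $M$, the points $\psi^Mx_a$ and $\psi^{-M}x_b$ are close to $(z,0)$. Hence so are the ends of the arc, when $c$ is close to $c_v$. Along the arc, either $\sigma$ is monotone, or it has a single turning point, which tends to $z$ as $c\to c_v$. Thus $\sigma$ stays in a short interval around $z$, and $u^2=1-c^2/r^2$ is small. Finally, $\int u^2\,dt=\int|u|\,|d\sigma|$ is at most twice the length of that interval.
\end{proof}

A spectral isomorphism identifies the children of $v$ with those of $\tilde v$. Suppose that the word of $\tilde v$ then equals the word of $v$, or its reverse. This equality induces a bijection $a\mapsto\tilde a$ of arrows that respects nodes, cells and the paths of adjacent edges. In the reversed case, the bijection is modeled on the symmetry $(\sigma,u)\mapsto(-\sigma,-u)$.

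\begin{definition}\label{def-match}
The bands $v$ and $\tilde v$ \emph{match} if their words agree up to reversal and if, for a bijection of arrows induced in this way, they have markings such that $T(c)-\tilde T(c)\to0$ as $c\to c_v$ for all corresponding passage times.
\end{definition}

\begin{theorem}[Conjugacy in terms of separatrix quivers]\label{thm-main}
Let $g$ and $\tilde g$ be spheres of revolution with finitely many equators, and let $v\mapsto\tilde v$ be a spectral isomorphism. The following are equivalent.
\begin{enumerate}
\item There is an equivariant conjugacy of the geodesic flows that maps each torus $T_v(c)$ onto $T_{\tilde v}(c)$.
\item Every singular band $v$ other than a peak matches $\tilde v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the first statement. The conjugacy induces a homeomorphism $f\colon W\to\tilde W$ that intertwines the reduced flows and preserves $C$. The leaf $\Lambda_v$ is the limit of the orbits in the edge of $v$, and its part over a closed cell is the limit of the orbits in the edge of a child. Hence $f$ maps $\Lambda_v$ onto $\Lambda_{\tilde v}$, nodes to nodes, and the arrows over each cell to the arrows over the corresponding cell. The incidence graph of cells and nodes is a simple path, so $f$ preserves or reverses the word. If $x_a(c)$ is a marking of $v$, then $f(x_a(c))$ is a marking of $\tilde v$ with the same passage times.

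Now assume the second statement. Fix a singular band $v$ other than a peak, and markings as in Definition~\ref{def-match}. Near $\Lambda_v$, we will construct a continuous map $f$ that preserves $C$ and intertwines the reduced flows, and a continuous function $S$ such that
\begin{equation}\label{eq-cocycle}
S(\psi^tx)-S(x)=\int_0^tD(\psi^sx)\,ds,\qquad\text{where }D(x)=u(x)^2-\tilde u(f(x))^2 .
\end{equation}
By \eqref{eq-key}, the map
\begin{equation}\label{eq-lift}
h(x,\theta)=\Big(f(x),\ \theta+\frac{S(x)}{C(x)}\Big)
\end{equation}
will then be continuous and equivariant, and will intertwine the geodesic flows.

We first define $f$ and $S$ on $\Lambda_v$. Let $f$ send each node to the corresponding node, and let $S$ vanish at the nodes. On an arrow $a$, put
$$f(\psi^tx_a)=\tilde\psi^tx_{\tilde a},\qquad S(\psi^tx_a)=\int_{-\infty}^tD(\psi^sx_a)\,ds .$$
Let $w$ be the child whose cell carries $a$. By \eqref{eq-action}, the integral of $u^2\,dt$ over $a$ equals $\lim_{c\to c_v}I_w(c)$ if $a$ is a loop, and half of this limit otherwise. By Proposition~\ref{prop-action}, it is the same for $a$ and $\tilde a$. Therefore, $S$ tends to $0$ at both ends of $a$. Thus $f\colon\Lambda_v\to\Lambda_{\tilde v}$ is a continuous bijection, and $S$ is continuous on $\Lambda_v$.

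Next, for each adjacent edge, choose one arrow $a_1$ of its path and put
$$f(\psi^tx_{a_1}(c))=\tilde\psi^tx_{\tilde a_1}(c),\qquad S(\psi^tx_{a_1}(c))=S(x_{a_1})+\int_0^tD(\psi^sx_{a_1}(c))\,ds .$$
Here $f$ is well defined because the periods are equal, and $S$ is well defined because the actions are equal. Identity \eqref{eq-cocycle} holds, and over this edge \eqref{eq-lift} is an edge map.

We claim that, for every arrow $a$ in the path, as $c\to c_v$ along the edge,
\begin{equation}\label{eq-marks}
f(x_a(c))=\tilde\psi^{\,o(1)}x_{\tilde a}(c)\qquad\text{and}\qquad S(x_a(c))\to S(x_a).
\end{equation}
This is true for $a_1$. Suppose that it is true for $a$, and let $b$ be the next arrow. The first relation passes to $b$ because $T-\tilde T\to0$. For the second, Lemma~\ref{lem-passage}, applied to both metrics, gives
$$S(x_b(c))-S(x_a(c))\ \longrightarrow\ \int_0^\infty D(\psi^sx_a)\,ds+\int_{-\infty}^0D(\psi^sx_b)\,ds=-S(x_a)+S(x_b).$$
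This proves \eqref{eq-marks}.

To check continuity at $x\in\Lambda_v$, it suffices to show that every sequence $y_i\to x$ outside $\Lambda_v$ has a subsequence along which $f(y_i)\to f(x)$ and $S(y_i)\to S(x)$. Passing to a subsequence, we may assume that all $y_i$ belong to one adjacent edge and that
$$y_i=\psi^{t_i}x_a(c_i),\qquad0\leq t_i\leq T(c_i),$$
for fixed consecutive arrows $a,b$. We may also assume that $t_i$ and $T(c_i)-t_i$ converge in $[0,\infty]$. If $t_i\to t<\infty$, then $x=\psi^tx_a$, and the conclusion follows from \eqref{eq-marks} and \eqref{eq-cocycle}. If $T(c_i)-t_i$ has a finite limit, we argue in the same way, starting from $x_b$.

If both limits are infinite, Lemma~\ref{lem-passage} shows that $x$ is the node at which $a$ ends. Since $f(y_i)=\tilde\psi^{\,t_i+o(1)}x_{\tilde a}(c_i)$ and $T-\tilde T\to0$, the same lemma shows that $f(y_i)$ tends to the node at which $\tilde a$ ends, which is $f(x)$. It also shows that, for each $\eps>0$ and all large $M$,
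$$\limsup_{i\to\infty}\big|S(y_i)-S(\psi^Mx_a)\big|\leq2\eps .$$
As $S(\psi^Mx_a)\to0$ for $M\to\infty$, we conclude that $S(y_i)\to0=S(x)$.

It remains to assemble the pieces. We use \eqref{eq-lift} near the singular bands other than peaks, Proposition~\ref{prop-peak} near the peaks, and Lemma~\ref{lem-meridian} near $\{C=0\}$. Lemma~\ref{lem-glue} joins these maps along the edges, which defines $h$ on $\{C\geq0\}$. On $\{C<0\}$, we use $\iota\circ h\circ\iota$, which agrees with $h_0$ near $\{C=0\}$. The result is a continuous equivariant bijection of the unit tangent bundles that intertwines the flows. By compactness, it is a homeomorphism.
\end{proof}

\section{More examples}\label{sect-ex}

In this section, we check the matching condition for two classes of spheres. In the first, it holds automatically. In the second, it reduces to a comparison of words, and we construct isospectral spheres with different words.

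\subsection{Spheres with one node on each singular leaf}

\begin{corollary}\label{cor-simple}
Assume that two spheres of revolution with finitely many equators are isospectral, and that each of their leaves contains at most one equilibrium. Then their geodesic flows are conjugate. This applies if each sphere has equators of pairwise distinct lengths, or has at most two equators.
\end{corollary}

\begin{proof}
Up to reversal, every word has the form $A\,\bullet$ or $A\bullet B$, so corresponding words agree. All arrows are loops, and we mark each by its turning point, that is, by the curve $x_a(c)$ lying on $\{u=0\}$. For the word $A\bullet B$, the two passage times in the edge of $v$ both equal $\tau_v/2$, by the symmetry $u\mapsto-u$. In every other case, the path has a single arrow, and the passage time is the period. By Proposition~\ref{prop-action}, corresponding passage times are equal, and Theorem~\ref{thm-main} applies.

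A leaf with two equilibria requires two equators of equal length, as well as a third, higher equator between them. This gives the last statement.
\end{proof}

By Proposition~\ref{prop-three}, the number two cannot be replaced by three. In that example, the words agree and have the form $\bullet\,A\,\bullet$, so the obstruction lies in the passage times.

\subsection{Spheres with non-degenerate equators}

If all equators are non-degenerate, their number is odd. The passage times then have logarithmic asymptotics, as in the theory of \cite{BF}, and we can recover these asymptotics from the periods.

\begin{corollary}\label{cor-morse}
Let $v\mapsto\tilde v$ be a spectral isomorphism between spheres whose equators are all non-degenerate. Singular bands $v$ and $\tilde v$ other than peaks match if and only if their words agree up to reversal. If the spheres have at most five equators, their geodesic flows are conjugate.
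\end{corollary}

\begin{proof}
The endpoints $z_0,z_n$ of $J_v$ are not local extrema of $r$, so they are not equators. Near an interior equator $z_j$, choose a smooth coordinate $y$ with $y^2=1-c_v^2/r^2$, and write $d\sigma=m(y)\,dy$ with $m>0$. Put $\delta=1-c_v^2/c^2$. Then $u^2=(c/c_v)^2(y^2-\delta)$.

Fix a small $y_0>0$. The time an orbit takes to go from $y_0$ to its turning point, if $\delta>0$, or to $y=0$, if $\delta<0$, is
$$\frac{c_v}c\int_{\sqrt{\max(\delta,0)}}^{y_0}\frac{m(y)\,dy}{\sqrt{y^2-\delta}}=m(0)\log\frac{2y_0}{\sqrt{|\delta|}}+\int_0^{y_0}\frac{m(y)-m(0)}y\,dy+o(1).$$
The right side is the same for both signs of $\delta$. A similar formula, with the same coefficient $\nu_j=m(0)>0$, holds on the other side of $z_j$. Hence, for any marking, every passage time from an arrow $a$ to an arrow $b$ through the node $z_j$ has the form
\begin{equation}\label{eq-log}
T(c)=-\nu_j\log|\delta|+B_a^++B_b^-+o(1),
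\end{equation}
where the constants $B_a^\pm$ depend only on the arrow $a$ and the point $x_a$.

Replacing $x_a$ by $\psi^sx_a$ subtracts $s$ from $B_a^+$ and adds $s$ to $B_a^-$. Thus $B_a=B_a^++B_a^-$ does not depend on the marking. By the symmetry $u\mapsto-u$, it takes the same value on two arrows over the same cell. With the convention $\nu_0=\nu_n=0$, the period in the edge over the cell $E_j$ is
\begin{equation}\label{eq-cell}
-(\nu_{j-1}+\nu_j)\log|\delta|+\sum_{a\text{ over }E_j}B_a+o(1).
\end{equation}

Suppose that the words agree, after reversing the coordinate $\sigma$ of $\tilde g$ if necessary. The periods of corresponding edges are equal. By \eqref{eq-cell} and induction on $j$, we get $\nu_j=\tilde\nu_j$ for all $j$, and also $B_a=B_{\tilde a}$ for all $a$. Move the marked points so that $B_a^+=B_{\tilde a}^+$. Then $B_a^-=B_{\tilde a}^-$ as well, and the bands match by \eqref{eq-log}. The converse is part of Definition~\ref{def-match}.

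A singular band with $n$ cells contains at least $2n-1$ equators. So if there are at most five equators, then $n\leq3$. For $n=2$, the word is unique up to reversal. For $n=3$, the coefficients in \eqref{eq-cell} are $\nu_1$, $\nu_1+\nu_2$ and $\nu_2$. The middle cell is the one with the largest coefficient, so the spectrum again determines the word up to reversal. Theorem~\ref{thm-main} now gives the conjugacy.
\end{proof}

To show that five cannot be replaced by seven, we permute pieces of a profile. Rearranging the pieces of a function in this way, while keeping an invariant fixed, was used for signatures of plane curves by Musso and Nicolodi \cite{MN} and by Geiger and Kogan \cite{GK}.

\begin{example}
For every $n\geq4$, we construct $(n-2)!$ isospectral spheres, each with $2n-1$ non-degenerate equators, whose geodesic flows are pairwise non-conjugate.

Let $\chi\colon[0,1]\to[0,1]$ be smooth, non-decreasing and zero near $0$, with $\chi(1)=1$. Choose distinct numbers $k_1,\dots,k_n\in[0,1]$, and define a smooth function on $[\frac14,n-\frac14]$ by
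$$\beta(\sigma)=\sin^2\pi\sigma+k_j\,\chi(\sin^2\pi\sigma)\qquad\text{for }j-1\leq\sigma\leq j .$$
Extend $\beta$ to $[-1,n+1]$ without new critical points, so that it is negative at both ends. Put $r=1+\eps\beta$ on this interval, and extend $r$ to a profile, again without new critical points. We take $\eps>0$ so small that $0<r<2$ and $|r''|/r+3r'^2/r^2\leq\frac14$ on $[-1,n+1]$.

The equators are the points $1,\dots,n-1$, of height $1$, and the points $j-\frac12$, of heights $\rho_j=1+\eps(1+k_j)$. All are non-degenerate. The root has level $1$, and its $n$ children are peaks. Permuting $k_2,\dots,k_{n-1}$, while keeping $r$ fixed outside $[1,n-1]$, rearranges pieces of the profile by translations. This preserves all actions \eqref{eq-action}, so the resulting spheres are isospectral by Proposition~\ref{prop-action}.

We now read the sequence $(\rho_1,\dots,\rho_n)$ from the flow, without assuming equivariance. The closure of the set of non-recurrent vectors is $\{C=1\}\cup\{C=-1\}$. The components of its complement are $\{|C|<1\}$, whose closure meets both of these level sets, and the $2n$ sets
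$$N_j^\pm=\{\pm C>1,\ \sigma\in E_j\},$$
whose closures meet only one. The closures of two distinct sets of the latter kind intersect exactly when their signs agree and their indices are consecutive.

The equatorial orbit in $N_j^\pm$ has period $2\pi\rho_j<4\pi$. By Lemma~\ref{lem-periods}, every other closed orbit in $N_j^\pm$ has period at least $4\pi$. Hence $2\pi\rho_j$ is the least period in $N_j^\pm$, and any conjugacy preserves $(\rho_1,\dots,\rho_n)$ up to reversal. Since $\rho_1\neq\rho_n$ are kept fixed, different permutations give non-conjugate flows.
\end{example}

\end{document}
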